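# Zero diffusion–dispersion limits from one inequality and three test functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the convergence theorems of Kondo and LeFloch for scalar conservation laws with vanishing diffusion $\varepsilon$ and dispersion $\delta$. It covers $\delta=O(\varepsilon^2)$ in one dimension and $\delta=o(\varepsilon^2)$ in every dimension. Each conclusion comes from a choice of test function in one approximate Kruzhkov inequality. We use no Young measures, Murat lemma, measure-valued uniqueness theorem or averaging lemma. The original statements need a correction, which we make in sharp form.

## 1. Introduction

### Setting

Let $f:\mathbb R\to\mathbb R^d$ be Lipschitz with constant $M$, normalized by $f(0)=0$. Put $\Pi=(0,\infty)\times\mathbb R^d$. We consider solutions of

$$
\partial_tu_n+\operatorname{div}f(u_n)=\varepsilon_n\Delta u_n+\delta_n\sum_{j=1}^d\partial_j^3u_n,\qquad u_n(0)=u_n^0, \tag{1}
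$$

where $\varepsilon_n\to0^+$, $\delta_n\in\mathbb R$, and $u_n^0\rightharpoonup u^0$ weakly in $L^2(\mathbb R^d)$. In [KL] the solutions are smooth and rapidly decaying. We need only that $u_n$, $\partial_tu_n$ and the space derivatives up to order three (two if $\delta_n=0$) lie in $L^2((0,T)\times\mathbb R^d)$ for all $T$.

The limit problem is

$$
\partial_tu+\operatorname{div}f(u)=0,\qquad u(0)=u^0. \tag{2}
$$

Write $z=(t,x)$, $D=(\partial_t,\nabla)$, and

$$
E(a,b)=\operatorname{sgn}(a-b)\,\bigl(a-b,\ f(a)-f(b)\bigr)\in\mathbb R^{1+d}.
$$

The function $E$ is symmetric, and Lipschitz in each variable. The *entropy solution* of (2) is the weak solution $v\in L^\infty(0,\infty;L^2)\cap C([0,\infty);L^1_{\rm loc})$ with $v(0)=u^0$ and

$$
\int_\Pi E(v,k)\cdot D\varphi\ge0\qquad\text{for all }k\in\mathbb R,\ 0\le\varphi\in C_c^\infty(\Pi). \tag{3}
$$

It exists and is unique by Kruzhkov [Kr]. One passes from bounded data to $L^2$ data by truncation and his local $L^1$ contraction. The existence of $v$, which the statement presupposes, is the only fact about conservation laws that our proof of the theorem takes for granted.

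*Weak* convergence of solutions means weak convergence in $L^2((0,T)\times\mathbb R^d)$ for all $T$. *Strong* convergence means convergence in $L^p_{\rm loc}([0,\infty);L^q_{\rm loc})$ for all $1\le p<\infty$ and $1\le q<2$. For a sequence bounded in $L^\infty(0,\infty;L^2)$, Hölder's inequality shows that strong convergence is equivalent to convergence in $L^1_{\rm loc}(\overline\Pi)$.

### The theorem

Set

$$
\kappa_n=\frac{|\delta_n|}{\varepsilon_n^2}+\frac{|\delta_n|}{\varepsilon_n}\|\nabla u_n^0\|_2 .
$$

Kondo and LeFloch assume that $\sqrt{\delta_n}\,\|\nabla u_n^0\|_2$ is bounded (Theorem 2.2) or that $\varepsilon_n\|\nabla u_n^0\|_2$ is bounded (Theorem 3.2). Under either assumption, $\delta_n=O(\varepsilon_n^2)$ gives $\kappa_n=O(1)$, and $\delta_n=o(\varepsilon_n^2)$ gives $\kappa_n\to0$.

**Theorem.**

**(a)** *Let $d\ge1$ and $\kappa_n\to0$. If $u_n^0\to u^0$ in $L^1_{\rm loc}$, then $u_n\to v$ strongly. For data that converge only weakly, $u_n\to v$ strongly if and only if*

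$$
\lim_{\tau\to0}\ \limsup_{n\to\infty}\ \frac1\tau\int_0^\tau\!\!\int_{|x|<L}|u_n-u^0|=0\qquad\text{for every }L. \tag{I}
$$

**(b)** *Let $d=1$ and let $\kappa_n$ be bounded. Then a subsequence of $u_n$ converges weakly to a weak solution of (2). The convergence is strong if $f$ is affine on no interval.*

**(c)** *Let $d=1$ and $\kappa_n\to0$. Then the whole sequence converges weakly to $v$. The convergence is strong if $f$ is affine on no interval.*

Parts (b) and (c) are Theorem 2.2 of [KL], and part (a) is Theorem 3.2, with one necessary correction. As printed, those theorems assert strong convergence for every flux and all weakly convergent data.

That assertion is false. Take $f=0$, $\varepsilon_n=n^{-3}$, any $\delta_n=O(\varepsilon_n^2)$, and $u_n^0=\theta(x)\sin nx_1$ with $0\ne\theta\in C_c^\infty$. The hypotheses of [KL] on the data hold. By Plancherel's theorem $\|u_n(t)-u_n^0\|_2\le Ct/n$, so no subsequence converges strongly.

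The qualifications in our statement are those required by the results that [KL] cite:

- Compensated compactness gives strong convergence only for fluxes without affine pieces. Section 5 shows that the printed Theorem 2.2 fails for *every* other flux. So we prove it for exactly the fluxes for which it is true.
- Condition (I) is the initial condition in DiPerna's uniqueness theorem [D]; see also [LN, (2.6)]. So (a) covers every sequence to which the original argument applies. Section 5 shows that without (I), even the weak limit can differ from $v$ when $d=2$.

We do not address strong convergence in (b) for strongly convergent data and a flux with affine pieces. Nor do we derive (I) from nonlinearity of $f$ when $d\ge2$. The argument of [KL] does not give these either.

### Previous proofs

Schonbek [S] treated $\delta=O(\varepsilon^2)$ for Burgers' equation and certain power fluxes, and $\delta=O(\varepsilon^3)$ for fluxes of quadratic growth. For this she extended the compensated compactness method of Tartar [T] and Murat [M] to $L^p$. LeFloch and Natalini [LN] obtained entropy solutions in such limits by means of measure-valued solutions.

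Kondo and LeFloch [KL] reached the scaling $\varepsilon^2$ for general Lipschitz fluxes. They prove separate a priori estimates for $d=1$ and for general $d$, and then invoke two theories:

1. Schonbek's theory, which rests on $L^p$ Young measures, Murat's lemma, the div–curl lemma and the reduction of the Young measure.
2. The uniqueness theory for measure-valued solutions of DiPerna [D] and Szepessy [Sz], together with a separate analysis at $t=0$.

Hwang and Tzavaras [HT] gave another approach to compactness, through the kinetic formulation and velocity averaging. It applies in several dimensions to nondegenerate fluxes. See [HKM] for discontinuous fluxes. I know of no earlier proof that avoids all of these theories.

### What is new

The contribution is a complete proof from the chain rule, Cauchy–Schwarz, Arzelà–Ascoli and weak compactness. One energy estimate serves all cases and both signs of $\delta$. It yields one inequality (Lemma 2), from which the three parts follow as shown below. Here $U_n,U,V$ are primitives in $x$ of $u_n$, its weak limit, and $v$.

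| Part | Compare $u_n$ with | Test function |
|---|---|---|
| (a) | $v$ | a cone function $\phi$ |
| (b) | a constant | $(U_n-U)$ times a cutoff |
| (c) | $v$ | $\phi\,\lvert U_n-V\rvert$ |

The second test function tends to zero uniformly, so an $L^1$ bound on the entropy production can be used directly. This removes Murat's lemma. The third tends to zero at $t=0$ even for weakly convergent data, so no initial trace theorem is needed. The method also gives an error estimate, (8) below.

Several ingredients are classical, and we prove them where they are used.

- The energy computation is that of [KL, Theorem 3.1].
- Doubling of variables is due to Kruzhkov, and its use for approximate solutions to Kuznetsov [Ku]; see also [BP]. The one-sided kernel is as in [EGH].
- Relation (11) is Tartar's commutation relation. Chen and Lu [CL] exploited such relations without Young measures.
- Primitives are a familiar tool in one dimension; see [BJ, DOW].
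- For exact bounded entropy solutions, the analogue of (c) and its failure for $d\ge2$ are due to Panov [P].

## 2. The inequality

From now on $\kappa_n$ is bounded, and $C$ denotes constants independent of $n$. We write $s_-=\max(-s,0)$. Equation (1) reads

$$
\partial_tu_n+\operatorname{div}f(u_n)=\operatorname{div}R_n,\qquad R_n=\varepsilon_n\nabla u_n+\delta_n(\partial_1^2u_n,\dots,\partial_d^2u_n). \tag{4}
$$

**Lemma 1.** *We have $\sup_t\|u_n(t)\|_2\le C$ and*

$$
\|R_n\|_{L^2(\Pi)}\le C\sqrt{\varepsilon_n},\qquad \int_\Pi|R_n\cdot\nabla u_n|\le C,\qquad \int_\Pi(R_n\cdot\nabla u_n)_-\le C\kappa_n^2 .
$$

*Proof.* Drop the index $n$. Put $X=\varepsilon^{1/2}\nabla u$ and $Y=\delta\varepsilon^{-1/2}(\partial_1^2u,\dots,\partial_d^2u)$. Multiply (1) by $u$ and by $-\Delta u$, and integrate in $x$. The dispersive term has odd symbol and drops out both times, so

$$
\frac{d}{dt}\|u\|_2^2+2\varepsilon\|\nabla u\|_2^2=0,
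$$

$$
\frac{d}{dt}\|\nabla u\|_2^2+2\varepsilon\|\Delta u\|_2^2\le2M\|\nabla u\|_2\|\Delta u\|_2\le\varepsilon\|\Delta u\|_2^2+\frac{M^2}{\varepsilon}\|\nabla u\|_2^2 .
$$

The first line bounds $\|u(t)\|_2$ and $\|X\|_{L^2(\Pi)}$. By Plancherel, $\sum_j\|\partial_j^2u\|_2^2\le\|\Delta u\|_2^2$, so the second line gives

$$
\|Y\|_{L^2(\Pi)}^2\le\frac{\delta^2}{\varepsilon^2}\Bigl(\|\nabla u(0)\|_2^2+\frac{M^2}{\varepsilon^2}\|X\|_{L^2(\Pi)}^2\Bigr)\le C\kappa^2 .
$$

The claims follow because $R=\sqrt\varepsilon\,(X+Y)$ and $R\cdot\nabla u=|X|^2+X\cdot Y\ge-|Y|^2/4$. ∎

A *test function* is a continuous, compactly supported function $\psi$ on $\overline\Pi$ with $D\psi\in L^2(\Pi)$. A sequence of test functions is *bounded* if the supports lie in one compact set and $\|\psi_n\|_\infty+\|D\psi_n\|_2\le C$. For $w$ equal to a constant, to $v$, or to a translate of $v$, define

$$
K_n(w,\psi)=\int_\Pi E(u_n,w)\cdot D\psi\,dz+\int_{\mathbb R^d}|u_n^0-w(0,x)|\,\psi(0,x)\,dx .
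$$

**Lemma 2.** *For every $k\in\mathbb R$, every $\lambda>0$ and every test function $\psi$, of any sign,*

$$
K_n(k,\psi)\ge-\int_\Pi\bigl((M+2)\lambda+|R_n|\bigr)|D\psi|-\frac1\lambda\int_\Pi(\psi\,R_n\cdot\nabla u_n)_- . \tag{5}
$$

*Proof.* Let $\eta(s)=\sqrt{(s-k)^2+\lambda^2}-\lambda$ and $F(s)=\int_k^s\eta'f'$. Multiply (4) by $\eta'(u_n)\psi$ and integrate by parts:

$$
\int_\Pi(\eta,F)(u_n)\cdot D\psi+\int\eta(u_n^0)\,\psi(0,x)\,dx=\int_\Pi\Bigl(\eta'(u_n)\,R_n\cdot\nabla\psi+\eta''(u_n)\,\psi\,R_n\cdot\nabla u_n\Bigr).
$$

On the right, use $|\eta'|\le1$ and $0\le\eta''\le1/\lambda$. For the left side, note that

$$
E(s,k)-(\eta,F)(s)=\int_k^s\bigl(\operatorname{sgn}(\xi-k)-\eta'(\xi)\bigr)\,(1,f'(\xi))\,d\xi,
$$

and that $1-|\eta'|$ has integral $\lambda$ on each side of $k$. So this vector has length at most $(M+1)\lambda$, and its first component lies in $[0,\lambda]$. Since $\int|\psi(0,x)|\,dx\le\int_\Pi|D\psi|$, the left side differs from $K_n(k,\psi)$ by at most $(M+2)\lambda\int_\Pi|D\psi|$. ∎

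When $\kappa_n\to0$, averaging (5) lets us replace the constant $k$ by $v$.

**Lemma 3.** *If $\kappa_n\to0$ and $\psi_n\ge0$ is a bounded sequence of test functions, then $\liminf_n K_n(v,\psi_n)\ge0$.*

*Proof.* Fix $0<r<1$. Choose $0\le\rho\in C_c^\infty(\Pi\cap\{|h|<r\})$ with $\int\rho=1$ and $\int|D\rho|\le C/r$. For $z'\in\Pi$, apply (5) with

$$
k=v(z'),\qquad\lambda=r^2,\qquad\psi(z)=\psi_n(z)\,\rho(z'-z),
$$

and integrate in $z'$. By Lemma 1,

$$
\begin{aligned}
\int\rho(h)\,K_n\bigl(v(\cdot+h),\psi_n\bigr)\,dh&-\int_\Pi\psi_n(z)\Bigl[\int_\Pi E\bigl(u_n(z),v(z')\bigr)\cdot(D\rho)(z'-z)\,dz'\Bigr]dz\\
&\ge-C\Bigl(\frac{r^2+\sqrt{\varepsilon_n}}{r}+\frac{\kappa_n^2}{r^2}\Bigr),
\end{aligned}
$$

with $C$ independent of $r$. The square bracket is nonnegative by (3), applied with the constant $u_n(z)$ and the function $\rho(\cdot-z)\in C_c^\infty(\Pi)$. Hence

$$
K_n(v,\psi_n)\ge-\omega(r)-C\Bigl(r+\frac{\sqrt{\varepsilon_n}}{r}+\frac{\kappa_n^2}{r^2}\Bigr), \tag{6}
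$$

where $\omega(r)$ is the supremum of $|K_n(v(\cdot+h),\psi_n)-K_n(v,\psi_n)|$ over all $n$ and all $h\in\Pi$ with $|h|<r$.

As $h=(h_0,h')\to0$ in $\Pi$, we have $v(\cdot+h)\to v$ in $L^2_{\rm loc}(\overline\Pi)$ and $v(h_0,\cdot+h')\to u^0$ in $L^1_{\rm loc}(\mathbb R^d)$. Since $E$ is Lipschitz and $(\psi_n)$ is bounded, $\omega(r)\to0$ as $r\to0$. Let $n\to\infty$ and then $r\to0$ in (6). ∎

## 3. Proof of (a)

Fix $L>0$. Let $\phi=(L-|x|-(M+1)t)_+$ and $\Gamma=\{z\in\Pi:\phi(z)>0\}$. Since $f$ is $M$-Lipschitz,

$$
E(a,b)\cdot D\phi\le-|a-b|\,\mathbf 1_\Gamma\qquad\text{a.e.} \tag{7}
$$

Therefore

$$
\int_\Gamma|u_n-v|\le L\int_{|x|<L}|u_n^0-u^0|\,dx-K_n(v,\phi).
$$

If $u_n^0\to u^0$ in $L^1_{\rm loc}$, Lemma 3 shows that the left side tends to zero. As $L$ is arbitrary, $u_n\to v$ strongly.

For the second assertion, note that $v(t)\to u^0$ in $L^1_{\rm loc}$ as $t\to0$. So (I) is unchanged if $u^0$ is replaced by $v$, and in particular it is necessary. Conversely, take $\psi=\phi\min(t/\tau,1)$. The part of $\Gamma$ where $t<\tau$ contributes at most $C\tau$ to $\int_\Gamma|u_n-v|$, so (7) gives

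$$
\int_\Gamma|u_n-v|\le C\tau+\frac L\tau\int_0^\tau\!\!\int_{|x|<L}|u_n-v|-K_n(v,\psi).
$$

Let $n\to\infty$ using Lemma 3, and then $\tau\to0$ using (I). ∎

**Remark (a rate).** If also $u^0\in BV$, the standard estimate $\|v(t+h_0,\cdot+h')-v(t)\|_1\le C|h|$ gives $\omega(r)\le Cr$ for $\psi_n=\phi$. Taking $r=\varepsilon_n^{1/4}+\kappa_n^{2/3}$ in (6) yields, for large $n$,

$$
\int_\Gamma|u_n-v|\le C\Bigl(\|u_n^0-u^0\|_{L^1(|x|<L)}+\varepsilon_n^{1/4}+\kappa_n^{2/3}\Bigr). \tag{8}
$$

## 4. Proofs of (b) and (c)

Let $d=1$ and define

$$
U_n(t,x)=\int_0^xu_n^0(y)\,dy+\int_0^t\bigl(R_n-f(u_n)\bigr)(s,x)\,ds .
$$

By (4),

$$
DU_n=\bigl(R_n-f(u_n),\ u_n\bigr). \tag{9}
$$

For $s,t\le T$, Lemma 1 and Cauchy–Schwarz give

$$
|U_n(t,x)-U_n(t,y)|\le C|x-y|^{1/2},\qquad\|U_n(t)-U_n(s)\|_2\le C_T|t-s|^{1/2}.
$$

The inequality $\|w\|_\infty^2\le2\|w\|_2\|w_x\|_2$ then gives $\|U_n(t)-U_n(s)\|_\infty\le C_T|t-s|^{1/4}$. Also $U_n(0,0)=0$. By Arzelà–Ascoli, $(U_n)$ is precompact for locally uniform convergence on $\overline\Pi$.

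### Proof of (b)

*Weak limits.* Pass to a subsequence along which:

- $U_n\to U$ locally uniformly;
- $u_n\rightharpoonup u$, $f(u_n)\rightharpoonup g$ and $E(u_n,0)\rightharpoonup E_0$ weakly;
- $\operatorname{sgn}(u_n(z)-k)\rightharpoonup\chi(z,k)$ weakly-$*$ in $L^\infty(\Pi\times\mathbb R)$.

By (9), $DU=(-g,u)$. Since $\partial_kE(s,k)=-\operatorname{sgn}(s-k)(1,f'(k))$, for every $k$ we have

$$
E(u_n,k)\rightharpoonup(A,B)(\cdot,k):=E_0-\int_0^k\chi(\cdot,\xi)\,(1,f'(\xi))\,d\xi\qquad\text{in }L^2_{\rm loc}(\overline\Pi).
$$

Thus for a.e. $z$, the functions $A$ and $B$ are Lipschitz in $k$, and their $k$-derivatives satisfy

$$
|A'|\le1,\qquad B'=f'A'\qquad\text{for a.e. }k. \tag{10}
$$

Put $m(z)=A(z,u(z))$. Then $|u_n-u|\rightharpoonup m$ in $L^2_{\rm loc}(\overline\Pi)$. Indeed, $|u_n-w|\rightharpoonup A(\cdot,w)$ for simple functions $w$, and both sides are 1-Lipschitz in $w$. In particular $m\ge0$ and $|g-f(u)|\le Mm$.

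*The test function.* Let $\theta\in C_c^\infty(\Pi)$ and $\psi_n=\theta\,(U_n-U)$. This is a bounded sequence of test functions, and $\|\psi_n\|_\infty\to0$. Lemmas 1 and 2 give $\liminf_nK_n(k,\pm\psi_n)\ge-C\lambda$ for every $\lambda>0$. Hence $K_n(k,\psi_n)\to0$.

Now write

$$
D(U_n-U)=\bigl(f(k)-f(u_n),\ u_n-k\bigr)+\bigl(g-f(k),\ k-u\bigr)+(R_n,0).
$$

The first vector is orthogonal to $E(u_n,k)$. The second does not depend on $n$. The third tends to zero in $L^2$, as does $(U_n-U)D\theta$. So $K_n(k,\psi_n)\to\int\theta\,[(g-f(k))A+(k-u)B]$. Since $\theta$ is arbitrary,

$$
(f(k)-g)\,A(k)=(k-u)\,B(k). \tag{11}
$$

For a.e. $z$ this holds for all rational $k$, and then for all $k$ by continuity.

*Conclusion.* Fix such a $z$ with $m(z)>0$, and let $J=(u-m/2,\ u+m/2)$. By (10), $A(k)>m/2>|k-u|$ on $J$. So $\sigma=B/A$ is Lipschitz on $J$, and (11) says

$$
f(k)=g+(k-u)\,\sigma(k)\qquad(k\in J).
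$$

Taking $k=u$ gives $g=f(u)$. Substituting $B=\sigma A$ and $f'=\sigma+(k-u)\sigma'$ into $B'=f'A'$ gives

$$
\sigma'\,\bigl(A-(k-u)A'\bigr)=0\qquad\text{a.e. on }J.
$$

The second factor is positive. Hence $\sigma$ is constant, and $f$ is affine on $J$.

Where $m=0$, we have $g=f(u)$ because $|g-f(u)|\le Mm$. So $g=f(u)$ a.e. Passing to the limit in the weak form of (4), initial term included, shows that $u$ is a weak solution of (2).

If $f$ is affine on no interval, then $m=0$ a.e. This means $u_n\to u$ in $L^1_{\rm loc}(\overline\Pi)$, so the convergence is strong. ∎

### Proof of (c)

Let $V(t,x)=\int_0^xu^0\,dy-\int_0^tf(v)(s,x)\,ds$. Since $v$ is a weak solution, $DV=(-f(v),v)$. The estimates used for $U_n$ show that $V$ has a continuous representative.

Put $Z_n=U_n-V$. Weak convergence of the data gives $Z_n(0,\cdot)\to0$ pointwise, and hence locally uniformly by equicontinuity. Moreover $DZ_n=(f(v)-f(u_n)+R_n,\ u_n-v)$, so the same orthogonality as before gives

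$$
E(u_n,v)\cdot DZ_n=|u_n-v|\,R_n .
$$

With $\phi$ as in Section 3, $\psi_n=\phi\,|Z_n|$ is a bounded sequence of nonnegative test functions. By (7),

$$
\int_\Gamma|Z_n|\,|u_n-v|\le\int_\Pi\phi\,|u_n-v|\,|R_n|+\int|u_n^0-u^0|\,\psi_n(0,x)\,dx-K_n(v,\psi_n).
$$

The first two terms on the right tend to zero. By Lemma 3, so does the left side, which equals $\frac12\int_\Gamma|\partial_x(Z_n^2)|$.

As $L$ is arbitrary, every locally uniform subsequential limit $Z$ of $Z_n$ satisfies $\partial_x(Z^2)=0$. Being continuous, $Z$ is independent of $x$. Since $(Z_n)$ is precompact, the whole sequence $u_n-v=\partial_xZ_n$ tends to zero in distributions. By the $L^2$ bound it tends to zero weakly.

If $f$ is affine on no interval, apply (b) to each subsequence to obtain strong convergence. ∎

## 5. The qualifications cannot be dropped

This section is not part of the proof. Let $\Gamma$ be the cone of Section 3 with $L=1/2$, and let $\theta\in C_c^\infty(\mathbb R^d)$ equal $1$ on the unit ball.

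Given weakly convergent data $u_n^0\in C_c^\infty$, let $v_n$ be the entropy solution with datum $u_n^0$, and take $\delta_n=0$. Applying (a) to each fixed datum, we can choose $\varepsilon_n\le1/n$ so small that

$$
\varepsilon_n\|\nabla u_n^0\|_2\le1,\qquad\|u_n-v_n\|_{L^1(\Gamma)}\le1/n .
$$

All hypotheses of [KL] then hold. By Kruzhkov's local uniqueness theorem, $v_n$ agrees on $\Gamma$ with any bounded classical solution that has the same data on $|x|<1/2$.

**Fluxes with an affine piece.** Let $d=1$ and let $f$ be affine with slope $\sigma$ on $[c-b,c+b]$, where $b>0$. Take $u_n^0=\theta\,(c+b\sin nx)$, which converges weakly to $c\theta$. Then $v_n=c+b\sin n(x-\sigma t)$ on $\Gamma$. So no subsequence of $u_n$ converges strongly.

**Weakly convergent data in two dimensions.** Let $f=(f_1,0)$, where $f_1$ is smooth and Lipschitz and $f_1(s)=s^2/2$ for $|s|\le1$. Take $u_n^0=\theta\,x_1\sin nx_2$. These data converge weakly to $0$, so $v=0$. On $\Gamma$, however,

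$$
v_n=\frac{x_1\sin nx_2}{1+t\sin nx_2}\ \rightharpoonup\ -\frac{t\,x_1}{2\pi}\int_0^{2\pi}\frac{\sin^2y}{1+t\sin y}\,dy\ \not\equiv\ 0 .
$$

So $u_n$ does not converge to $v$ even weakly.
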